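\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A universal gradient estimate]{A Universal Local Gradient Estimate for $p$-harmonic Functions under a Ricci Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local gradient estimate for positive $p$-harmonic functions under a lower Ricci bound whose only constant is independent of $p\in(1,\infty)$, the dimension, the curvature bound and the radius. Up to the value of this constant, the estimate is optimal for every choice of the four parameters. In particular the bound for $(p-1)|\nabla\log v|$ is uniform as $p\to1$, which answers questions of Kotschwar--Ni and Wang--Zhang and has an application to the inverse mean curvature flow. The proof uses a quantitative div-curl lemma for $p\le3$ and a three-point maximum principle for $p\ge3$.
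\end{abstract}

\maketitle

\section{Introduction}

A lower bound on the Ricci curvature controls the logarithmic gradient of a positive harmonic function. This is the classical estimate of Cheng and Yau \cite{CY}, which Wang and Zhang \cite{WZ} extended to all exponents $p>1$:

\medskip
\emph{Theorem A (Wang--Zhang). If $M^n$ is complete, $\Ric\ge-(n-1)\kappa$ with $\kappa\ge0$, and $v>0$ is $p$-harmonic on $B(o,R)$, then}
\[
\sup_{B(o,R/2)}\frac{|\nabla v|}{v}\le C_{p,n}\frac{1+\sqrt\kappa R}{R}.
\]

The dependence on $p$ matters because of R. Moser's discovery \cite{M} that the functions $u=-(p-1)\log v$ approximate the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI} as $p\to1$. Kotschwar and Ni \cite{KN} bounded $|\nabla u|$ uniformly in this limit under a lower bound on the \emph{sectional} curvature, and they expected a Ricci bound to suffice. The proof of Theorem A does not give this uniformity, and the question is left open in \cite{WZ}. Flows have since been constructed under Ricci bounds by global arguments \cite{MRS,BMRSX}. The local estimate, however, still carries the sectional curvature hypothesis in the recent work of Chen and Lien \cite{CL}.

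Theorem A has been sharpened in other respects. For $v$ defined on all of $M$, Sung and Wang \cite{SW} obtained the optimal bound $|\nabla v|/v\le(n-1)\sqrt\kappa/(p-1)$. For $p=2$, Munteanu \cite{Mu} proved a local estimate with the optimal leading term and an error that decays exponentially in $\sqrt\kappa R$. The dependence on the dimension in Euclidean space is surveyed by Peres and Wang \cite{PW}. Our main result determines the dependence on all the parameters at once.

\begin{thm}\label{main}
There is a universal constant $c>0$ with the following property. Let $n\ge2$, $1<p<\infty$, $\kappa\ge0$, and let $(M^n,g)$ be complete with $\Ric\ge-(n-1)\kappa$ on $B(o,R)$. If $v$ is a positive $p$-harmonic function on $B(o,R)$, then for $x\in B(o,R)$ and $\rho=R-d(o,x)$,
\begin{equation}\label{est}
\frac{|\nabla v|}{v}(x)\le\frac{(n-1)\sqrt\kappa}{p-1}\,\coth\left(c\,\frac{(n-1)\sqrt\kappa\,\rho}{n+p-2}\right).
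\end{equation}
On the other hand, for every $n,p,\kappa,R$, the inequality with $c=3$ fails at $x=o$ for some $v$ on the simply connected space of constant curvature $-\kappa$.
\end{thm}

Formulas involving $\kappa$ are understood as limits when $\kappa=0$. In that case the right side of (\ref{est}) is $(n+p-2)/(c(p-1)\rho)$. Letting $R\to\infty$ recovers the bound of \cite{SW}, and $p=2$ gives an estimate of Munteanu's form. Since $\coth t\le1+1/t$, we also have, with $C=2/c$,
\begin{equation}\label{simple}
(p-1)\frac{|\nabla v|}{v}\le(n-1)\sqrt\kappa+C\,\frac{n+p-2}{R}\quad\mbox{on }B(o,R/2).
\end{equation}
Integrating (\ref{simple}) along minimal geodesics from $o$ gives a Harnack inequality.

\begin{thm}
Under the assumptions of Theorem \ref{main}, for $x,y\in B(o,R/2)$,
\[
\frac{v(x)}{v(y)}\le\exp\left(\frac{(n-1)\sqrt\kappa R+C(n+p-2)}{p-1}\right),
\]
where $C$ is universal.
\end{thm}

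Together with the approximation theorem in the preprint \cite{CL}, which is used nowhere else in this paper, Theorem \ref{main} also covers the endpoint $p=1$.

\begin{thm}\label{imcf}
Let $M$ and $B(o,R)$ be as in Theorem \ref{main}. Let $u$ be a locally Lipschitz weak solution, in the sense of \cite{HI}, of $\dv(\nabla u/|\nabla u|)=|\nabla u|$ on $B(o,R)$. Then
\[
|\nabla u|\le(n-1)\sqrt\kappa\,\coth\big(c\sqrt\kappa\,(R-d(o,\cdot))\big)\quad\mbox{a.e.}
\]
\end{thm}

In Section 2 we reduce Theorem \ref{main} to a statement that improves a given gradient bound at the center of a large ball. Section 3 proves this statement for $p\le3$. Following \cite{WZ}, we start from an integral estimate with a large exponent. The difficulty is that the linearized operator degenerates in the direction of $\nabla u$ as $p\to1$, so the energy of a subsolution $\Phi$ controls only its derivatives along the level sets of $u$. These derivatives, however, make up the exterior derivative of the $1$-form $\Phi\,du$, while the equation controls the divergence of a flux. We pair the two by a quantitative form of the div-curl lemma of Murat and Tartar (see \cite{Mur}). That lemma rests on the Bochner formula for $1$-forms, which involves only the Ricci tensor.

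Section 4 treats $p\ge3$ by a variant of the two-point method of Ishii--Lions \cite{IL} and Andrews--Clutterbuck \cite{AC}, using extrema over balls as in Caffarelli \cite{Caf}. We compare the maximum and the minimum of $u$ over two concentric balls and place the cut-off at a third point, their center. The cut-off then enters only through its gradient and its Laplacian.

Our value of $c$ is very small, and we do not determine the best one. Exact constants are known for harmonic functions on surfaces; see \cite{HY} and the references there.

\section{The gradient estimate and its optimality}

We take $M$ connected. A function $v\in W^{1,p}_{loc}$ is $p$-harmonic if $\dv(|\nabla v|^{p-2}\nabla v)=0$ weakly. Such a function is $C^{1,\alpha}$ \cite{T}, and it is smooth where $\nabla v\ne0$. For $v$ as in Theorem \ref{main} put
\begin{gather*}
u=-(p-1)\log v,\qquad h=|\nabla u|,\qquad X=h^{p-2}\nabla u,\\
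m=n-1,\qquad N=n+p-2,\qquad k=m\sqrt\kappa.
\end{gather*}
Then, in the weak sense,
\begin{equation}\label{eq}
\dv X=h^p.
\end{equation}
Where $h>0$, let $\nu=\nabla u/h$ and complete $\nu$ to an orthonormal frame by $e_1,\dots,e_m$. There (\ref{eq}) reads
\begin{equation}\label{eq2}
\sum_{i=1}^m u_{ii}+(p-1)u_{\nu\nu}=h^2.
\end{equation}
The estimate (\ref{est}) says that $h\le k\coth(ck\rho/N)$. It will follow from the next proposition.

\begin{prop}\label{step}
There is a universal constant $L$ such that, if $\Lambda>k$, $\overline B(x,2LN/\Lambda)\subset B(o,R)$ and $h\le\Lambda$ on $\overline B(x,2LN/\Lambda)$, then
\[
h(x)-k\le\tfrac{11}{12}(\Lambda-k).
\]
\end{prop}

\noindent\textbf{Proof of Theorem \ref{main}:} We may assume $\delta_0=h(x)-k>0$. Set $\Lambda_j=k+(13/12)^j\delta_0$ and $r_j=2LN/\Lambda_j$, and suppose that $\sum_{j\ge1}r_j<\rho$. Since $\Lambda_{j-1}-k>\frac{11}{12}(\Lambda_j-k)$, Proposition \ref{step} produces inductively, from $x_0=x$, points $x_j\in\overline B(x_{j-1},r_j)$ with $h(x_j)>\Lambda_j$. They stay in a compact subset of $B(o,R)$, which contradicts the continuity of $h$. Hence
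\[
\rho\le\sum_{j\ge1}r_j\le\frac{2LN}{\log(13/12)}\int_{\delta_0}^\infty\frac{ds}{s(k+s)}\le\frac{25LN}{k}\log\frac{h(x)+k}{h(x)-k}.
\]
This is (\ref{est}) with $c=1/(50L)$.

For the optimality statement, let $\operatorname{sn}t=\sinh(\sqrt\kappa t)/\sqrt\kappa$, $T=\operatorname{sn}/\operatorname{sn}'$ and $\theta=m/(p-1)$. In the model space choose $y$ with $d(o,y)=R$. The function
\[
v=\int_{d(y,\cdot)}^{2R}(\operatorname{sn}t)^{-\theta}\,dt
\]
is positive and $p$-harmonic on $B(o,R)$. On $[R,2R)$ we have $(\log\operatorname{sn})'>1/T(2R)\ge\sqrt\kappa$. Using $1-e^{-t}\le\tanh t$, we get
\[
\frac{\theta\,v(o)}{|\nabla v|(o)}<\theta\int_0^Re^{-\theta t/T(2R)}\,dt\le\min\{T(2R),T(\theta R)\}.
\]
Since $\min\{2,\theta\}\le3\theta/(1+\theta)=3m/N$, it follows that $|\nabla v|/v>\theta/T(3mR/N)$ at $o$. This contradicts (\ref{est}) with $c=3$. $\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{imcf}:} By \cite[Corollary 1.4]{CL}, a locally Lipschitz weak solution on an open set is, on each relatively compact subdomain, the uniform limit as $p\downarrow1$ of functions $-(p-1)\log v_p$ with $v_p$ positive and $p$-harmonic. Apply Theorem \ref{main} to $v_p$ on $B(o,R')$ with $R'<R$. The gradient bounds converge locally uniformly as $p\downarrow1$, so their limit bounds $|\nabla u|$. Now let $R'\uparrow R$. $\Box$

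\medskip
It remains to prove Proposition \ref{step}. Equation (\ref{eq}) is invariant under scaling of the metric, so we take $\Lambda=1$. Thus from now on
\begin{equation}\label{norm}
\delta:=1-k\in(0,1],\qquad h\le1\ \mbox{ and }\ \Ric\ge-k^2/m\ \mbox{ on }\overline B(x,2LN).
\end{equation}
We must show that $h(x)\le1-\delta/12$. We assume $L\ge200$ and fix its value at the end of Section 3.

\section{The case $1<p\le3$}

In this section $r=Lm\le LN$, $B=B(x,r)$, $V=|B|$, and $\|\cdot\|$ is the norm of $L^2(B)$. The letters $C,C_1$ denote universal constants \emph{which do not depend on $L$}. Where $h>0$ we write $W^T$ and $W_\nu$ for the components of a vector $W$ orthogonal to $\nu$ and along $\nu$, and we set
\[
a=h^{p-2}\big(\mathrm{id}+(p-2)\nu\otimes\nu\big),\qquad\beta=p-\frac{2(p-1)}{m}.
\]
Note that $|\beta|\le p$, and that $\beta\ge1/2$ if $p\le3/2$.

We begin with a consequence of the Bochner formula of \cite[Lemma 2.1]{KN}.

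\begin{lem}\label{boch}
On $\{h>0\}$,
\[
\dv(a\nabla h)-\beta\ip{X}{\nabla h}\ge\frac{h^{p-1}(h^2-k^2)}{m}.
\]
\end{lem}

\noindent\textbf{Proof of Lemma \ref{boch}:} We have $\nabla X=a\nabla^2u$ and $\nabla_{\nabla u}X=h\,a\nabla h$. Taking the divergence and using (\ref{eq}) gives
\[
\dv(h\,a\nabla h)=ph\ip{X}{\nabla h}+h^{p-2}\big(|\nabla^2u|^2+(p-2)|\nabla h|^2+\Ric(\nabla u,\nabla u)\big).
\]
The left side equals $h\dv(a\nabla h)+h^{p-2}(|\nabla^Th|^2+(p-1)h_\nu^2)$. By (\ref{eq2}) and the Cauchy--Schwarz inequality,
\[
|\nabla^2u|^2\ge h_\nu^2+2|\nabla^Th|^2+\frac{h^4-2(p-1)h^2h_\nu}{m}.
\]
After substitution the terms in $h_\nu^2$ cancel and $|\nabla^Th|^2$ has a positive coefficient. Dropping that term and dividing by $h$ proves the lemma. $\Box$

\medskip
On $B$ define
\[
\hat h=1-\frac{2(1-h)}{\delta},\qquad\zeta=\frac{2d(x,\cdot)}{r},\qquad w=\hat h-\zeta,\qquad S_t=\{w>t\}.
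\]
We will show that $w\le1/2$, which gives $h(x)\le1-\delta/4$. The set $\{w\ge0\}$ is a compact subset of $\overline B(x,r/2)\cap\{h\ge1/2\}$, so $u$ is smooth near it. On $S_0\subset B(x,r/2)$ we have $h^p\ge1/8$, $h^2-k^2\ge h\delta/2$, and
\begin{equation}\label{ell}
\tfrac12\big(|W^T|^2+(p-1)W_\nu^2\big)\le\ip{aW}{W}\le2|W|^2.
\end{equation}
By Lemma \ref{boch}, every Lipschitz function $\xi\ge0$ vanishing outside $S_0$ satisfies
\begin{equation}\label{weak}
\int\ip{a\nabla\hat h}{\nabla\xi}+\beta\int\ip{X}{\nabla\hat h}\xi+\frac1{8m}\int\xi\le0.
\end{equation}
Since $\nabla\hat h=\nabla w+\nabla\zeta$, we also have
\begin{equation}\label{cross}
\ip{a\nabla\hat h}{\nabla w}\ge-\tfrac14\ip{a\nabla\zeta}{\nabla\zeta}\ge-2r^{-2}\quad\mbox{a.e. on }S_0.
\end{equation}

For a measurable set $S\subset B$ put
\[
\sigma(S)=e^{3L}(|S|/V)^{1/(2n)}.
\]
The next lemma plays the role of the initial integral estimate in \cite{WZ}.

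\begin{lem}\label{small}
$\sigma(S_{1/4})\le2\exp(3L-L^2/1024)$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{small}:} Let $q=L^2m/64$, $F(t)=(e^{qt}-1)_+$ and $G(t)=\int_0^tF$. Then $0\le G\le F/q$ and $0\le F'\le q(F+1)$. By (\ref{eq}),
\[
\Big|\int\ip{X}{\nabla w}F(w)\Big|=\int h^pG(w)\le\frac1q\int F(w).
\]
Taking $\xi=F(w)$ in (\ref{weak}) and using (\ref{cross}), we obtain
\[
\Big(\frac1{8m}-\frac6r-\frac3q-\frac{2q}{r^2}\Big)\int F(w)\le\frac{2q}{r^2}V.
\]
Here $2q/r^2=1/(32m)$, and $6/r$ and $3/q$ are at most $1/(32m)$. Hence $\int F(w)\le V$ and $|S_{1/4}|\le2e^{-q/4}V$. The lemma follows because $m/n\ge1/2$. $\Box$

\medskip
We need a Sobolev-type inequality whose constant does not deteriorate with the dimension. We derive it by the Alexandrov--Bakelman--Pucci method, as developed on manifolds by Cabr\'e \cite{Cab}; see also Brendle \cite{Br}.

\begin{lem}\label{sob}
For measurable $S\subset B$ and $f\in H^1_0(B)$,
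\[
\|f\|_{L^2(S)}\le\sigma(S)\big(\|f\|+\|\nabla f\|\big).
\]
\end{lem}

\noindent\textbf{Proof of Lemma \ref{sob}:} Let $\Omega\Subset B$ be a smooth connected domain with nonempty boundary, with first Dirichlet eigenvalue $\lambda$ and eigenfunction $\varphi>0$. We first show that
\begin{equation}\label{fk}
(V/|\Omega|)^{1/n}\le e^{2L}(1+4L\sqrt\lambda).
\end{equation}
Put $U=-2r\lambda^{-1/2}\log\varphi$ and $T_t(z)=\exp_z(t\nabla U(z))$. Given $y\in B$, the function $U+\frac12d(\cdot,y)^2$ attains its minimum over $\Omega$ at some point $z$. A minimal geodesic $\gamma:[0,1]\to M$ from $z$ to $y$ has length less than $2r$ and lies in $B(x,2r)$. It minimizes $U(\gamma(0))+\frac12\int|\dot\gamma|^2$ among curves from $\Omega$ to $y$. The first variation gives $\gamma(t)=T_t(z)$, and the second variation shows that $dT_t(z)$ is nonsingular for $0\le t<1$.

Let $J(t)=|\det dT_t(z)|^{1/n}$. The traced Riccati equation and (\ref{norm}) give $J''\le-\frac1n\Ric(\dot\gamma,\dot\gamma)J\le4L^2J$ on $[0,1)$. Moreover $J(0)=1$ and
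\[
J'(0)=\frac{\Delta U(z)}n=\frac{\sqrt\lambda}{n}\Big(2r+\frac{|\nabla U(z)|^2}{2r}\Big)\le4L\sqrt\lambda.
\]
Hence $J(1)\le e^{2L}(1+4L\sqrt\lambda)$. The image under $T_1$ of the set where this bound holds therefore contains $B$, and (\ref{fk}) follows from the area formula.

To prove the lemma we may assume $0\ne f\in C_0^\infty(B)$ and $\mu=|S|/V\in(0,1)$. Let $\tau$ be a regular value of $|f|$ larger than $\tau_0=\|f\|\mu^{-1/4}V^{-1/2}$. The set $\{|f|>\tau\}$ has volume at most $\mu^{1/2}V$. Applying (\ref{fk}) to its component with the smallest eigenvalue, we find
\[
\|(|f|-\tau)_+\|\le\mu^{1/(2n)}e^{2L}\big(\|f\|+4L\|\nabla f\|\big).
\]
Now $\|f\|_{L^2(S)}\le\|(|f|-\tau)_+\|+\tau|S|^{1/2}$, and $\tau_0|S|^{1/2}=\mu^{1/4}\|f\|\le\mu^{1/(2n)}\|f\|$. Let $\tau\downarrow\tau_0$. $\Box$

\medskip
Here is the div-curl lemma. We identify vector fields with $1$-forms, and derivatives are taken in the sense of distributions in $B$.

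\begin{lem}\label{dc}
Let $S\subset B(x,r/2)$ satisfy $\sigma=\sigma(S)\le1$. Let $\omega$ be a $1$-form vanishing outside $S$ and $Z$ a vector field, with $\omega,d\omega,Z,\dv Z\in L^2(B)$. Then
\[
\Big|\int_B\ip Z\omega\Big|\le6\sqrt\sigma\,\big(\|Z\|+\|\dv Z\|\big)\big(\|\omega\|+\|d\omega\|\big).
\]
\end{lem}

\noindent\textbf{Proof of Lemma \ref{dc}:} Choose $\chi\in C_0^\infty(B)$ with $0\le\chi\le1$, $|\nabla\chi|\le1$ and $\chi=1$ on $B(x,r/2)$. Let $\alpha$ be a $1$-form with $\alpha,d\alpha,d^*\alpha\in L^2(B)$. Then $\chi\alpha\in H^1$ by the ellipticity of $d+d^*$. Since $\Ric\ge-1$, the integrated Bochner formula gives
\[
\|\nabla(\chi\alpha)\|^2\le\|d(\chi\alpha)\|^2+\|d^*(\chi\alpha)\|^2+\|\chi\alpha\|^2.
\]
Lemma \ref{sob}, applied to $|\chi\alpha|$, and Kato's inequality yield
\begin{equation}\label{form}
\|\alpha\|_{L^2(S)}\le4\sigma\big(\|\alpha\|+\|d\alpha\|+\|d^*\alpha\|\big).
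\end{equation}

Let $\Pi$ be the orthogonal projection onto the $L^2$ closure of $dC_0^\infty(B)$, so that $d\Pi=0$ and $d^*\Pi=d^*$. The form $\omega'=\omega-\Pi\omega$ satisfies $d^*\omega'=0$, $d\omega'=d\omega$ and $\|\omega'\|\le\|\omega\|$. By (\ref{form}),
\begin{gather*}
\|\omega'\|^2=\int_S\ip{\omega'}{\omega}\le4\sigma\big(\|\omega\|+\|d\omega\|\big)\|\omega\|,\\
\|\Pi Z\|_{L^2(S)}\le4\sigma\big(\|Z\|+\|\dv Z\|\big).
\end{gather*}
The lemma follows from $\int_B\ip Z\omega=\int_B\ip Z{\omega'}+\int_S\ip{\Pi Z}\omega$. $\Box$

\medskip
We can now prove the main inequality of this section. Its constant does not degenerate as $p\to1$.

\begin{lem}\label{key}
Let $t>0$, $S=S_t$ and $\Phi=(w-t)_+^2$. If $\sigma=\sigma(S)\le1$, then
\[
\|\Phi\|\le C_1\sigma^{1/4}Q,\qquad\mbox{where }Q=\|\Phi\|+r^{-2}|S|^{1/2}.
\]
\end{lem}

\noindent\textbf{Proof of Lemma \ref{key}:} Put $Y=2(w-t)_+\nabla\zeta$ and $f=4r^{-2}1_S+3|Y|$. Since $|Y|\le2\Phi+2r^{-2}1_S$, we have $\|Y\|+\|f\|\le CQ$. In this proof we redefine $a$ to be the identity on $B\setminus S$. Testing (\ref{weak}) with $2(w-t)_+\xi$ and using (\ref{cross}), we get
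\begin{equation}\label{sub}
\int\ip{a(\nabla\Phi+Y)}{\nabla\xi}+\beta\int\ip X{\nabla\Phi}\xi\le\int f\xi
\end{equation}
for $0\le\xi\in C_0^\infty(B)$, and by density for $0\le\xi\in H_0^1(B)$. By (\ref{eq}),
\begin{equation}\label{drift}
\int\ip X{\nabla\xi}\xi=-\frac12\int h^p\xi^2\qquad\mbox{for }\xi\in H_0^1(B).
\end{equation}
Taking $\xi=\Phi$ in (\ref{sub}) therefore gives $\int\ip{a\nabla\Phi}{\nabla\Phi}\le CQ^2$. By (\ref{ell}) and Lemma \ref{sob},
\begin{equation}\label{energy}
\|\nabla^T\Phi\|_{L^2(S)}\le CQ,\qquad\sqrt{p-1}\,\|\Phi\|\le C\sigma Q.
\end{equation}
The second inequality proves the lemma when $p\ge3/2$.

Now let $p<3/2$, so that $1/2\le\beta\le3/2$. To obtain a flux with divergence in $L^2$, we replace the subsolution $\Phi$ by a solution. On $H_0^1(B)$ consider the bounded bilinear form
\[
\mathcal B(\psi,\xi)=\int\Big(\ip{a\nabla\psi}{\nabla\xi}+\beta\ip X{\nabla\psi}\xi+2\psi\xi\Big).
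\]
By (\ref{drift}), $\mathcal B(\xi,\xi)\ge\int(\ip{a\nabla\xi}{\nabla\xi}+\xi^2)$, so $\mathcal B$ is coercive for each fixed $p>1$. The Lax--Milgram theorem gives $\psi\in H_0^1(B)$ with
\begin{equation}\label{psi}
\mathcal B(\psi,\xi)=\int(f+2\Phi)\xi-\int\ip{aY}{\nabla\xi}\qquad\mbox{for all }\xi\in H^1_0(B).
\end{equation}
By (\ref{sub}), $\mathcal B(\Phi-\psi,\xi)\le0$ for $\xi\ge0$. The choice $\xi=(\Phi-\psi)_+$ shows that $\psi\ge\Phi$. The choice $\xi=\psi$ in (\ref{psi}) gives
\begin{equation}\label{epsi}
\int\ip{a\nabla\psi}{\nabla\psi}+\|\psi\|^2\le CQ^2.
\end{equation}

We apply Lemma \ref{dc} to
\[
Z=\beta\psi X-a(\nabla\psi+Y),\qquad\omega=\Phi\,du.
\]
Equations (\ref{eq}) and (\ref{psi}) give $\dv Z=(\beta h^p-2)\psi+f+2\Phi$. Since $|aW|^2\le2\ip{aW}W$, it follows from (\ref{epsi}) that $\|Z\|+\|\dv Z\|\le CQ$. On $S$ we have $|d\omega|=|d\Phi\wedge du|=h|\nabla^T\Phi|$, so $\|\omega\|+\|d\omega\|\le CQ$ by (\ref{energy}). Hence $\int\ip Z\omega\le C\sqrt\sigma\,Q^2$. On the other hand,
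\[
\int\ip Z\omega=\beta\int_Sh^p\psi\Phi-(p-1)\int_Sh^{p-1}\Phi\,(\psi_\nu+Y_\nu).
\]
The first term on the right is at least $\|\Phi\|^2/16$. By (\ref{ell}), (\ref{energy}) and (\ref{epsi}), the second is bounded in absolute value by
\[
\sqrt{p-1}\,\|\Phi\|\cdot\sqrt{p-1}\,\|\psi_\nu+Y_\nu\|_{L^2(S)}\le C\sigma Q^2.
\]
Thus $\|\Phi\|^2\le C\sqrt\sigma\,Q^2$. $\Box$

\medskip
We finish with the level set argument of De Giorgi and Stampacchia. Take $C_1\ge1$. By Lemma \ref{small} we can fix a universal $L\ge200$ such that
\[
2C_1\sigma(S_{1/4})^{1/4}\le1.
\]
We may assume that the open set $S_{1/4}$ is nonempty. For $t\ge1/4$ let $\mu(t)=|S_t|/|S_{1/4}|\le1$. Then $C_1\sigma(S_t)^{1/4}\le\frac12\mu(t)^{1/(8n)}$, and Lemma \ref{key} gives $\|\Phi\|\le\mu(t)^{1/(8n)}r^{-2}|S_t|^{1/2}$. By H\"older's inequality,
\[
\int(w-t)_+\le|S_t|^{3/4}\|\Phi\|^{1/2}\le r^{-1}\mu(t)^{1/(16n)}|S_t|.
\]
So $I(t)=r\int_t^\infty\mu$ satisfies $I\le\mu^{1+1/(16n)}$, and in particular $I(1/4)\le1$. As $I'=-r\mu$, almost everywhere on $\{I>0\}$ we have
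\[
\big(I^{1/(16n+1)}\big)'\le-\frac r{16n+1}\le-\frac L{33}\le-4.
\]
Hence $I(1/2)=0$, that is, $w\le1/2$. This proves Proposition \ref{step} for $p\le3$. $\Box$

\section{The case $p\ge3$}

In this section $r=LN$ and $\eta=\delta/12$. For $\overline B(z,s)\subset B(x,2r)$ define the continuous functions
\[
U_\pm(z,s)=\max_{\overline B(z,s)}(\pm u).
\]
They satisfy differential inequalities in which the second derivatives in $z$ appear only through the Laplacian. Below, $\nabla$ and $\Delta$ act on $z$.

\begin{lem}\label{supp}
Fix a sign and a pair $(z,s)$ as above with $s>0$, and let $\lambda=e^{\pm s/m}$. There are $\alpha\in[0,1]$ and a $C^1$ function $W\le U_\pm$ near $(z,s)$ such that $W=U_\pm$ and $|\nabla W|=W_s=\alpha$ at $(z,s)$. If $\alpha>0$, then $W$ is smooth near $(z,s)$, and at this point
\begin{equation}\label{ineq}
\Delta W+\big((p-1)\lambda^2-1\big)W_{ss}\ge|\lambda^2-1|\,\alpha(\alpha-1+6\eta)\pm\alpha^2.
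\end{equation}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{supp}:} Let $\phi=\pm u$ attain its maximum over $\overline B(z,s)$ at $y$, and put $\alpha=h(y)$. If $d(z,y)<s$, then $\alpha=0$ and we take $W\equiv\phi(y)$. Otherwise let $\gamma$ be a unit speed geodesic with $\gamma(0)=z$ and $\gamma(s)=y$. Every vector at $y$ having negative inner product with $\dot\gamma(s)$ points into the ball. Hence $\nabla\phi(y)=\alpha\dot\gamma(s)$.

Let $E_1,\dots,E_m$ be a parallel orthonormal frame normal to $\gamma$, and set
\[
j(t)=e^{\pm t/m},\qquad\Gamma(\xi,t)=\exp_{\gamma(t)}\Big(j(t)\sum_i\xi_iE_i(t)\Big).
\]
Near $(0,0)$ the variables $(\xi,t)$ are coordinates on $M$ whose axes are geodesics, orthonormal at $z$. For $(\xi,t,s')$ near $(0,0,s)$, define the smooth function $t'=t'(\xi,t,s')$ by requiring that $\Gamma(\xi,\cdot)|_{[t,t']}$ have length $s'$. Then $t'(0,t,s')=t+s'$. At $(0,0,s)$, the first and second variation formulas give $\partial_{\xi_i}t'=0$ and $\sum_i\partial_{\xi_i}^2t'=-I$, where by (\ref{norm})
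\[
I=\int_0^s\big(m(j')^2-j^2\Ric(\dot\gamma,\dot\gamma)\big)dt\le\frac{1+k^2}2|\lambda^2-1|\le(1-6\eta)|\lambda^2-1|.
\]

Define $W(\Gamma(\xi,t),s')=\phi(\Gamma(\xi,t'))$. Since $d(\Gamma(\xi,t),\Gamma(\xi,t'))\le s'$, we have $W\le U_\pm$. At $(z,s)$ equality holds, $\nabla W=\alpha\dot\gamma(0)$ and $W_s=\alpha$. If $\alpha>0$, then $\phi$ is smooth near $y$, and
\[
W_{ss}=\phi_{\nu\nu}(y),\qquad\Delta W=\phi_{\nu\nu}(y)+\lambda^2\sum_i\phi_{ii}(y)-\alpha I.
\]
By (\ref{eq2}), the left side of (\ref{ineq}) equals $\pm\lambda^2\alpha^2-\alpha I$. Since $\pm\lambda^2=|\lambda^2-1|\pm1$, the lemma follows. $\Box$

\medskip
The coefficient of $W_{ss}$ in (\ref{ineq}) depends on the sign, so we let the two radii grow at different speeds. As $p\ge3$, there is $\vartheta\in(0,\pi/4]$ with $\sin\vartheta=(p-1)^{-1/2}$. For $0\le\tau<m\vartheta$ set
\[
\lambda_\pm=\frac{\sin\vartheta}{\sin(\vartheta\mp\tau/m)},\qquad s_\pm=\pm m\log\lambda_\pm,\qquad P_\pm=s_\pm'=\cot(\vartheta\mp\tau/m).
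\]
Then $P_+\ge P_->0$, $s_+\ge s_-\ge0$, and
\begin{equation}\label{ode}
P_\pm^2=(p-1)\lambda_\pm^2-1,\qquad s_\pm''=\pm\frac{p-1}m\lambda_\pm^2.
\end{equation}
The sum $\ell=s_++s_-$ increases from $0$ to $\infty$ with $\tau$. Put
\begin{align*}
D(z,\tau)&=U_+(z,s_+)+U_-(z,s_-),\\
\Psi(z,\ell)&=(1-\eta)\ell+\eta\ell\,\frac{d(x,z)^2+\ell^2}{r^2}.
\end{align*}

\begin{lem}\label{three}
$D(z,\tau)\le\Psi(z,\ell(\tau))$ whenever $d(x,z)^2+\ell(\tau)^2\le r^2$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{three}:} Since $h\le1$, we have $D\le\ell$. Thus $D\le\Psi$ when $\tau=0$ or $d(x,z)^2+\ell^2=r^2$. If the lemma fails, $D-\Psi$ has a positive maximum at a point $(z,\tau)$ with $\tau>0$ and $d(x,z)^2+\ell^2<r^2$.

We replace $U_\pm$ by the functions $W_\pm$ of Lemma \ref{supp}, with slopes $\alpha_\pm$. Laplacian comparison gives $\Delta d(x,\cdot)^2\le2n+2kr<4r$ in the support sense. By Calabi's trick we may therefore replace $d(x,\cdot)^2$ by a smooth upper support function whose gradient has norm at most $2r$ and whose Laplacian is at most $4r$ at $z$. The point $(z,\tau)$ remains a local maximum, and there
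\[
\Psi_\ell\ge1-\eta,\qquad\Psi_{\ell\ell}=\frac{6\eta\ell}{r^2},\qquad|\nabla\Psi|\le\frac{2\eta\ell}r,\qquad\Delta\Psi\le\frac{4\eta\ell}r.
\]

The first order conditions are
\[
\nabla W_++\nabla W_-=\nabla\Psi,\qquad P_+\alpha_++P_-\alpha_-=(P_++P_-)\Psi_\ell.
\]
They imply
\begin{equation}\label{first}
|\alpha_+-\alpha_-|\le\frac{2\eta\ell}r,\qquad|\alpha_\pm-\Psi_\ell|\le\frac{P_\mp}{P_++P_-}\cdot\frac{2\eta\ell}r.
\end{equation}
In particular $\alpha_\pm\ge1-3\eta\ge3/4$, so both $W_\pm$ are smooth. We now apply $\Delta+\partial_\tau^2$ at the maximum:
\[
\sum_\pm\big(\Delta W_\pm+P_\pm^2(W_\pm)_{ss}\big)\le\Delta\Psi+(P_++P_-)^2\Psi_{\ell\ell}+\sum_\pm(\Psi_\ell-\alpha_\pm)s_\pm''.
\]
Let $K=\lambda_+^2-\lambda_-^2=\sum_\pm|\lambda_\pm^2-1|>0$. By (\ref{ineq}) and (\ref{ode}),
\begin{equation}\label{second}
\begin{split}
\tfrac94\eta K\le{}&\big(|\alpha_+^2-\alpha_-^2|+\Delta\Psi\big)+(P_++P_-)^2\Psi_{\ell\ell}\\
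&+\frac{p-1}m\sum_\pm\lambda_\pm^2|\alpha_\pm-\Psi_\ell|.
\end{split}
\end{equation}
Call the three terms on the right $R_1,R_2,R_3$. Since $\lambda_+/\lambda_-=e^{\ell/m}$ and $\lambda_+\lambda_-\ge1$, we have
\begin{gather*}
K=2\lambda_+\lambda_-\sinh\frac\ell m\ge\frac{2\lambda_+\lambda_-\ell}m\ge\frac{2\ell}m,\\
K=\lambda_+^2(1-e^{-2\ell/m})\ge\frac{2\lambda_+^2\ell}{m+2\ell}\ge\frac{2\lambda_+^2\ell}{3r}.
\end{gather*}
Consequently
\[
R_1\le\frac{8\eta\ell}r\le\frac{4m}r\,\eta K,\qquad R_2\le\frac{24(p-1)\lambda_+^2\eta\ell}{r^2}\le\frac{36(p-1)}r\,\eta K.
\]
By (\ref{ode}), $P_-/P_+\le\lambda_-/\lambda_+$. Hence $(\lambda_+^2P_-+\lambda_-^2P_+)/(P_++P_-)\le2\lambda_+\lambda_-$, and (\ref{first}) gives
\[
R_3\le\frac{p-1}m\cdot\frac{4\lambda_+\lambda_-\eta\ell}r\le\frac{2(p-1)}r\,\eta K.
\]
Thus (\ref{second}) implies $9/4\le38N/r=38/L$, a contradiction. $\Box$

\medskip
Finally take $z=x$ in Lemma \ref{three} and let $\tau\to0$. Since $u$ is $C^1$, we have $D/\ell\to h(x)$, while $\Psi/\ell\to1-\eta$. Hence $h(x)\le1-\delta/12$. This proves Proposition \ref{step} for $p\ge3$ and completes the proof of Theorem \ref{main}. $\Box$

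\end{document}
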